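# Envy in balanced graph partitions: a disproof of the weak Bollobás–Scott conjecture and a bound below the discrepancy barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split the vertices of an $n$-vertex graph into $k$ almost equal parts. The envy of a vertex is the number of neighbours it would gain by moving to its best part. For every fixed $k\ge2$ we construct graphs in which envy $\Omega(n^{1/4})$ is unavoidable. This disproves the weak Bollobás–Scott bisection conjecture. Conversely, for every fixed prime power $k$ we show that envy $n^{2/5+o(1)}$ can always be achieved. This beats the order $\sqrt n$, which is the limit of the discrepancy methods used so far. Finally, we show that the core can be empty for $k=2$, answering a question of Li, Micha, Nikolov and Shah.

## 1. Introduction

Let $G$ be a graph with $n$ vertices and maximum degree $\Delta$, and put $u_v(S)=|N(v)\cap S|$. A partition $X=(X_1,\dots,X_k)$ of the vertices is *balanced* if all parts have size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. A *bisection* is a balanced 2-partition. For $v\in X_a$ write $u_v(X)=u_v(X_a)$. The *envy* of $X$ is
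$$\max_v\max_b\,\bigl(u_v(X_b)-u_v(X)\bigr).$$
Let $\mathrm{env}_k(n)$ be the least $c$ such that every $n$-vertex graph has a balanced $k$-partition with envy at most $c$.

A balanced partition is in the $(\alpha,\beta)$-*core* if no set $S$ of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ has $u_v(S)>\alpha u_v(X)+\beta$ for all $v\in S$. The *core* is the $(1,0)$-core.

### Previous results

**Envy.** Li, Micha, Nikolov and Shah [5] proved $\mathrm{env}_k(n)=O(\sqrt{(n/k)\log k})$ and asked whether envy 2 is always achievable. (They define envy by swaps, which changes it by at most 1.) The known lower bounds were small constants. Shah and Viswanathan [8] proved the bound $O(\sqrt{(\Delta/k)\log(k\Delta)}+\log(k\Delta))$ and asked whether it can be improved. For $k=2$, the proof of the Komlós conjecture by Guo, Fang and Lu (see [4]) gives $O(\sqrt\Delta)$.

All these upper bounds split every neighbourhood almost evenly. For fixed $k$, no such argument can beat the order $\sqrt n$, because of the Hadamard lower bound for discrepancy [1].

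**The Bollobás–Scott conjecture.** Bollobás and Scott [2] conjectured that every graph has a bisection in which each vertex $v$ has at least $(d(v)-1)/2$ neighbours in the opposite part. Ji, Ma, Yan and Yu found counterexamples based on parity. They conjectured that $(d(v)-c)/2$ is achievable for some absolute constant $c$ [3, Conjecture 1.3]. Ma and Wu [6] obtained $d(v)/4-o(d(v))$ and describe this weak form of the conjecture as widely open.

**The core.** Li et al. asked whether every graph has a bisection in the core, and proved that the $(2,0)$-core is nonempty. Shah and Viswanathan improved this to $(38/25,0)$ for $n\ge240$.

### New results

**Theorem 1.** Let $k\ge2$ and $c=n^{1/4}/(200k^{7/4})$. If $c\ge1$, then $\mathrm{env}_k(n)>c$.

**Theorem 2.** For every fixed prime power $k$,
$$\mathrm{env}_k(n)=O\bigl(n^{2/5}(\log n)^{3/10}\bigr).$$
The same bound holds for utilities $u_i(S)=\sum_{j\in S}A_{ij}$, where $A$ is any symmetric matrix with zero diagonal and entries in $[-1,1]$.

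**Corollary 3.** Let $b(n)$ be the least $c\ge0$ such that every $n$-vertex graph has a bisection in which each vertex $v$ has at least $(d(v)-c)/2$ neighbours in the opposite part. Then
$$n^{1/4}/700-2\ \le\ b(n)\ \le\ O\bigl(n^{2/5}(\log n)^{3/10}\bigr).$$
In particular, the weak Bollobás–Scott conjecture is false.

*Proof.* The condition says that each vertex has at most $c$ more neighbours in its own part than in the other. A bisection with this property in the complement of $G$ has envy at most $c+2$ in $G$, so Theorem 1 gives the lower bound. For the upper bound, apply Theorem 2 to the negative of the adjacency matrix. ∎

**Theorem 4.** There is a constant $\gamma>0$ such that, for infinitely many $n$, some $n$-vertex graph has no bisection in the $(1+\gamma,\gamma n)$-core. In particular, the core can be empty for $k=2$.

Since $\Delta<n$, Theorem 1 also rules out any envy bound $o(\Delta^{1/4})$. The exponents $1/4$ and $2/5$ do not match, and Theorem 2 gives no efficient algorithm. The three theorems are proved independently.

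## 2. Proof of Theorem 1

Balance is a single global constraint. We build a tree-like graph in which low envy propagates this constraint, until many cliques are each forced to meet all the parts. These cliques are attached to a Hadamard set system. They must cancel its discrepancy, and in doing so they make one of its points envious.

### 2.1 The graph

Let $\ell$ be the largest power of 2 with $2500k^5\ell^4\le n$. Then $\ell\ge14c\sqrt k$. Put
$$q=\ell^2,\qquad \tau=2c,\qquad s_j=(5k)^jq\quad(0\le j\le4).$$
Thus
$$\tau\le \frac{\ell}{7\sqrt k},\qquad 4\ell\tau\le q,\qquad s_{j+1}\ge10s_j. \tag{1}$$

Let $H$ be a Hadamard matrix of order $q$ whose first column is all ones. Index its columns by an independent set $D$ of $q$ vertices, and its rows by pairs $r=(i,j)\in[\ell]^2$. Put $S_r=\{v\in D:H_{rv}=1\}$.

The remaining vertices form disjoint *blocks*. A block $B$ is either an independent set whose vertices have the same neighbourhood, or a clique whose vertices have the same closed neighbourhood. In both cases $N(B)$ denotes this common set.

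In the table, $i\in[\ell]$ unless stated otherwise, and we use the conventions
$$C_{i,0}=P_i\cup U_i,\qquad Q_0=Q_\ell=I_{i,2\ell}=\emptyset.$$

| Block $B$ | Type | Size | $N(B)\setminus R$ |
|---|---|---|---|
| $P_i$ | clique | $s_1$ | $C_{i,0}\cup I_{i,0}\cup Q_{i-1}\cup Q_i$ |
| $Q_i$, $1\le i<\ell$ | independent | $s_1$ | $P_i\cup P_{i+1}$ |
| $U_i$ | clique | $s_2$ | $C_{i,0}\cup I_{i,0}$ |
| $I_{i,t}$, $0\le t<2\ell$ | independent | $s_3$ | $C_{i,t}\cup C_{i,t+1}$ |
| $C_{i,t}$, $1\le t\le2\ell$ | clique | $s_3$ | $C_{i,t}\cup W_{i,t}\cup I_{i,t-1}\cup I_{i,t}$ |
| $W_{i,t}$, $1\le t\le2\ell$ | clique | $s_4$ | $C_{i,t}\cup W_{i,t}\cup S_{i,\lceil t/2\rceil}$ |

There are two more blocks.

- $R$ is a clique of size $s_1$, joined to every other vertex except those of $P_1$.
- $Z$ is an independent set joined only to $R$. Its size makes the total number of vertices equal to $n$.

There are no other edges. The number of vertices outside $Z$ is
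$$q+2\ell s_1+\ell s_2+4qs_3+2qs_4\le3qs_4,$$
whereas $n/k\ge4qs_4$. Hence $Z$ meets every part of every balanced $k$-partition.

### 2.2 Propagation

Suppose that $X$ is balanced and has envy at most $c$. For a vertex set $S$ define $x(S)\in\mathbb R^k$ by
$$x(S)_a=|S\cap X_a|-|S|/k.$$
This vector is additive over disjoint sets, and its coordinates sum to zero. In this section $\|\cdot\|$ is the maximum norm, so $\|x(S)\|\le|S|$.

Call a block *spread* if it meets every part. We use two observations.

**(A)** A block $B$ of size $s_j$ is spread if $\|x(B)\|<s_j/k=5s_{j-1}$.

**(B)** If $B$ is spread, then $\|x(N(B))\|\le c$. Indeed, the envy bound for a vertex of $B\cap X_a$ gives $|N(B)\cap X_b|-|N(B)\cap X_a|\le c$ for all $b$, and this holds for every $a$. A version of this observation is used in [3].

Since $Z$ is spread, $\|x(R)\|\le c$. So $R$ is spread by (A), and $\|x(V(G)\setminus P_1)\|\le c$ by (B). Balance gives $\|x(V(G))\|\le1$, and therefore
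$$\|x(P_1)\|\le c+1\le\tau. \tag{2}$$
Also, by (B), every spread block $B$ satisfies
$$\|x(N(B)\setminus R)\|\le\tau. \tag{3}$$

**Lemma 5.** If $P_i$ is spread, then so are $U_i$ and all the blocks $I_{i,t}$, $C_{i,t}$, $W_{i,t}$ of the table.

*Proof.* We drop the index $i$. Applying (3) to $P$ gives
$$\|x(C_0)+x(I_0)\|\le\tau+2s_1. \tag{4}$$
Since $|C_0|=s_1+s_2$, both $x(C_0)$ and $x(I_0)$ have norm at most $2s_2$.

Put $\sigma_t=x(S_{(t+1)/2})$ for odd $t$, and $\sigma_t=0$ for even $t$. Then $\|\sigma_t\|\le q$ and $\sigma_{t-1}+\sigma_t=x(S_{\lceil t/2\rceil})$. We prove by induction on $t=0,\dots,2\ell$ that
$$\|x(C_t)\|\le2s_2+t\tau,\qquad \|x(I_t)-(-1)^tx(I_0)-\sigma_t\|\le2t\tau. \tag{5}$$
This holds for $t=0$. Assume it for $t-1$.

1. By (1), $\|x(I_{t-1})\|\le2s_2+2q<5s_2$. So $I_{t-1}$ is spread.
2. By (3), $\|x(C_{t-1})+x(C_t)\|\le\tau$. This gives the first bound in (5), and so $C_t$ is spread.
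3. By (3) for $C_t$, we have $\|x(W_t)\|\le3s_3+\tau<5s_3$. So $W_t$ is spread.
4. Subtracting the vectors in (3) for $C_t$ and $W_t$ gives
$$\|x(I_{t-1})+x(I_t)-x(S_{\lceil t/2\rceil})\|\le2\tau.$$
This gives the second bound in (5).

The induction has shown that all the blocks $I_t,C_t,W_t$ are spread. Since $I_{2\ell}=\emptyset$, (5) also gives $\|x(I_0)\|\le4\ell\tau\le q$. Now (4) gives $\|x(U)\|\le\tau+3s_1+q<5s_1$, so $U$ is spread. ∎

**Lemma 6.** Every block is spread.

*Proof.* We show by induction that $\|x(P_i)\|\le i\tau$ and $\|x(Q_{i-1})\|\le2(i-1)\tau$. For $i=1$ this is (2).

Given these bounds, $P_i$ is spread by (A) and (1), so Lemma 5 applies to $i$. Subtracting the vectors in (3) for $P_i$ and $U_i$ gives $\|x(Q_{i-1})+x(Q_i)\|\le2\tau$. Hence $\|x(Q_i)\|\le2i\tau\le q$. If $i<\ell$, then $Q_i$ is spread, and (3) gives $\|x(P_{i+1})\|\le(i+1)\tau$. ∎

### 2.3 The contradiction

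Define $Y\ge0$ by $Y^2=\sum_r\sum_a x(S_r)_a^2$. The classical Hadamard argument [1] bounds $Y$ from below, as follows.

Let $z_a\in\mathbb R^D$ have entries $\mathbf 1[v\in X_a]-1/k$, and let $\zeta_a$ be their sum. Since $He_1$ is the all-ones vector,
$$(x(S_r)_a)_r=\tfrac12H(z_a+\zeta_ae_1).$$
Use $H^{\mathsf T}H=qI$, discard the first coordinate of $z_a+\zeta_ae_1$, and sum over $a$. This gives
$$Y^2\ge\frac q4(q-1)\Bigl(1-\frac1k\Bigr)\ge\frac{q^2}9. \tag{6}$$

For $r=(i,j)$ put $w_r=x(W_{i,2j-1})+x(W_{i,2j})$. Applying (3) to these two blocks and to $I_{i,2j-1}$ gives
$$\|w_r+2x(S_r)\|\le3\tau. \tag{7}$$

A vertex $v\in D\cap X_a$ has at least $d(v)/k-c$ neighbours in $X_a$. Its neighbourhood consists of $R$ and the two $W$-blocks belonging to each $r$ with $v\in S_r$. Hence
$$\sum_{r:\,v\in S_r}(w_r)_a\ge-c-x(R)_a\ge-\tau.$$
Sum this over $v\in D$, recalling that the coordinates of $w_r$ sum to zero. With (7) and Cauchy–Schwarz we get
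$$-\tau q\le\sum_r\langle x(S_r),w_r\rangle\le-2Y^2+3\tau\sqrt{kq}\,Y.$$
Dividing by $Y$ and using (6),
$$\frac{2q}3\le2Y\le3\tau+3\tau\ell\sqrt k\le4\tau\ell\sqrt k.$$
Thus $\tau\ge\ell/(6\sqrt k)$, contradicting (1). This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Moving an envious vertex raises a quadratic potential, but it may destroy balance. We therefore run the improvement process on a whole symmetric family of fractional partitions. A Borsuk–Ulam theorem then selects one trajectory that is balanced at the start of every round and ends orthogonal to the top eigenvectors of $A$. If no low-envy partition exists, this trajectory gains more potential than the remaining eigenvalues allow.

The argument is in the spirit of Lusternik–Schnirelmann minimax theory. The parameter space is the one used for necklace splitting and the topological Tverberg theorem.

### 3.1 Setup

Fix $k=p^\alpha$ and let $n$ be large. Label the parts by the group $\Gamma=(\mathbb Z/p)^\alpha$. Set
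$$T=\lceil n^{4/5}(\ln n)^{-2/5}\rceil,\quad d=3T(k-1),\quad s=2(d+3),\quad \eta=\sqrt{8s},\quad r=\lceil4\sqrt{s\ln n}\rceil.$$
For large $n$ we have $r\ge2\eta+6$ and $2r+3\le s$. Also $r=O(n^{2/5}(\ln n)^{3/10})$. It therefore suffices to derive a contradiction from the following assumption.

**(H)** Every balanced $k$-partition has envy greater than $10k^2r$.

Let $\mathcal X$ be the set of nonnegative $n\times k$ matrices whose rows sum to 1. Its integral points are the partitions. Let $o\in\mathcal X$ have all entries $1/k$. Inner products, the Euclidean norm $|\cdot|$ and the norm $\|\cdot\|_1$ of matrices are taken entrywise. The group $\Gamma$ acts on matrices by translating the column labels.

Put $B=A+\eta I$, and define the *potential* and the *variance*
$$F(x)=\langle x-o,B(x-o)\rangle,\qquad V(x)=n-|x|^2=\sum_{i,a}x_{ia}(1-x_{ia}).$$
The *regret* of the pair $(i,a)$ at $x$ is
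$$\rho_{ia}(x)=\max_b(Ax)_{ib}-(Ax)_{ia}.$$
Adding a matrix $h$ to $x$ changes each regret by at most $\|h\|_1$. The envy of a partition is the largest regret on its support.

Define $\sigma(x)\in\mathcal X$ by
$$\sigma(x)_{ia}=\frac{(1-\rho_{ia}(x))_+}{\sum_b(1-\rho_{ib}(x))_+}.$$
The denominator is at least 1, so $\sigma$ is Lipschitz. It is equivariant, and $\sigma(x)$ is supported on pairs of regret less than 1. Call $x$ *level* if all column sums of both $x$ and $\sigma(x)$ equal $n/k$.

Let $E$ be the join of $d+1$ copies of $\Gamma$. Concretely, $E$ consists of the nonnegative $(d+1)\times k$ matrices with total sum 1 and at most one nonzero entry in each row. It is a finite union of $d$-dimensional simplices. Let $\mathcal W=\{w\in\mathbb R^\Gamma:\sum_aw_a=0\}$. We use the following theorem, which for $k=2$ is the Borsuk–Ulam theorem.

**Theorem (Özaydin [7], Volovikov [9]).** If $d=m(k-1)$, then every continuous $\Gamma$-equivariant map $E\to\mathcal W^m$ has a zero.

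### 3.2 Gaining potential

**Lemma 7.** Assume (H). There is a Lipschitz equivariant map $\Psi:\mathcal X\to\mathcal X$ such that $F(\Psi(x))\ge F(x)+r^2$ whenever $x$ is level and $V(x)\le s+3$.

*Proof.* Define one *step* from a point $x$ as follows. Put
$$m_{ia}=x_{ia}\min\{1,(\rho_{ia}(x)-r)_+\},\qquad m=\sum_{i,a}m_{ia}.$$
Remove mass $m_{ia}/\max\{1,m\}$ from each entry $(i,a)$, and redistribute it in row $i$ according to $\sigma(x)$. A step is a Lipschitz equivariant map. Let $\Psi$ consist of $r$ steps.

The change $h$ in one step has zero row sums and satisfies $\|h\|_1\le2$ and $\langle x,h\rangle\ge-1$. So a step increases $V$ by at most 2. If $m\ge1$, one unit of mass moves from pairs of regret above $r$ to pairs of regret below 1. Since $\langle Bo,h\rangle=0$, in this case
$$F(x+h)-F(x)=2\langle Ax,h\rangle+2\eta\langle x,h\rangle+\langle h,Bh\rangle\ge2(r-1)-2\eta-4\ge r.$$

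Now start from a level $x$ with $V(x)\le s+3$. It suffices to show that all $r$ steps have $m\ge1$. Suppose that some step has $m<1$, and let $z$ be its result. That step removes all mass from pairs of regret at least $r+1$. Hence
$$\rho_{ia}(z)\le r+3\ \text{ on the support of }z,\qquad \|z-x\|_1\le2r,\qquad V(z)\le2s.$$
We turn $z$ into a partition that contradicts (H).

*Rounding.* Assign each vertex $i$ independently to part $a$ with probability $z_{ia}$, and call the result $y$. Each entry of $A(y-z)$ and each column sum of $y-z$ is a sum of independent centred variables bounded by 1, with total variance at most $2s$. By Bernstein's inequality, it exceeds $r$ in absolute value with probability at most $2e^{-r^2/(5s)}\le2n^{-3}$.

Fix a $y$ for which none of these $k(n+1)$ events occurs. Its part sizes are within $3r$ of $n/k$. Its regrets are within $2r$ of those at $z$, and within $4r$ of those at $x$.

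*Rebalancing.* The columns of $\sigma(x)$ sum to $n/k$. By integrality of bipartite flows, there is a balanced partition $w$ whose support lies in that of $\sigma(x)$. Measured at $y$, every pair in the support of $y$ or of $w$ has regret at most $4r+1$.

Form a directed multigraph on $\Gamma$ with one arc for each vertex, from its part in $y$ to its part in $w$. At each node, outdegree and indegree differ by at most $3r+1\le4r$. So the arcs decompose into cycles and at most $4kr$ simple paths.

Move the vertices corresponding to these paths to their parts in $w$. The resulting partition has the part sizes of $w$, so it is balanced. At most $4k^2r$ vertices have moved, so its envy is at most $4r+1+8k^2r\le10k^2r$. This contradicts (H). ∎

### 3.3 Keeping a family almost integral

The next lemma is a version of iterated rounding that depends continuously on $d$ parameters. It is the reason for the term $\eta I$ in the potential.

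**Lemma 8.** For every Lipschitz equivariant $\varphi:E\to\mathcal X$ there is a Lipschitz equivariant $\psi:E\to\mathcal X$ such that, for all $\omega\in E$,
$$V(\psi(\omega))\le s+3,\qquad F(\psi(\omega))\ge F(\varphi(\omega))-1.$$

*Proof.* Put
$$\kappa=(kn)^{-2},\qquad \Lambda=n+\eta,\qquad J=\lceil16n\Lambda/\kappa\rceil.$$
The operator norm of $B$ is at most $\Lambda$.

For $x\in\mathcal X$, let $D_x$ be the operator on $\mathbb R^{n\times k}$ that acts on row $i$ by the covariance matrix $\mathrm{diag}(x_i)-x_ix_i^{\mathsf T}$. It is positive semidefinite, with norm at most 1. Since $(D_xv)_{ia}=x_{ia}(v_{ia}-\langle x_i,v_i\rangle)$, we have
$$x+\delta D_xv\in\mathcal X\qquad\text{whenever } |v|\le1 \text{ and } 0\le\delta\le\tfrac12.$$
Put $b_x=D_xB(x-o)$ and $b'_x=D_xx$. Define symmetric operators on $\mathbb R^{n\times k}$ by
$$Q_x=D_xBD_x-\Lambda J^2\,(b_x\otimes b_x+b'_x\otimes b'_x),\qquad M_x=\bigl(Q_x-\tfrac\kappa2I\bigr)_+.$$
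Here $(\cdot)_+$ replaces negative eigenvalues by zero. This operation is the projection onto the positive semidefinite cone, so $M_x$ is Lipschitz in $x$. Also $M_{\gamma x}=\gamma M_x\gamma^{-1}$ for $\gamma\in\Gamma$.

**Step 1: the range of $M_x$ consists of good directions.** A unit vector $v$ in this range has $\langle v,Q_xv\rangle\ge\kappa/2$. Since $\langle D_xv,BD_xv\rangle\le\Lambda|D_xv|^2\le\Lambda$, it follows that
$$\langle D_xv,BD_xv\rangle\ge\frac\kappa2,\qquad |D_xv|^2\ge\frac\kappa{2\Lambda},\qquad |\langle b_x,v\rangle|,\ |\langle b'_x,v\rangle|\le\frac1J.$$
Expanding the two quadratic functions, we obtain for $0\le\delta\le1/2$
$$F(x+\delta D_xv)\ge F(x)-\frac1J,\qquad V(x+\delta D_xv)\le V(x)+\frac1J-\frac{\delta^2\kappa}{2\Lambda}. \tag{8}$$

**Step 2: if $V(x)\ge s+1$, then $M_x$ has at least $d+1$ eigenvalues $\ge\kappa/2$.** The $n$ blocks of $D_x$ have traces in $[0,1]$ that sum to $V(x)$. So we can choose $s$ blocks with trace at least $1/n$. In each chosen block $i$, take a unit eigenvector $e_i\in\mathbb R^k$ with eigenvalue at least $1/(kn)$. Placed in their rows, these vectors form an orthonormal basis of an $s$-dimensional subspace $L$.

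In this basis, the form $\langle v,Av\rangle$ on $L$ has entries $A_{ij}\langle e_i,e_j\rangle\in[-1,1]$. The squares of its eigenvalues sum to at most $s^2$. Hence at most $s/2$ of them are below $-\sqrt{2s}=-\eta/2$. Therefore $\langle v,Bv\rangle\ge|v|^2$ on a subspace of $L$ of dimension $s/2=d+3$.

The operator $D_x$ maps $L$ onto itself, and $|D_xv|^2\ge\kappa|v|^2$ on $L$. So $\langle v,D_xBD_xv\rangle\ge\kappa|v|^2$ on a subspace of dimension $d+3$. Restricting to vectors orthogonal to $b_x$ and $b'_x$ shows that $Q_x$ has $d+1$ eigenvalues at least $\kappa$. This proves the claim.

**Step 3: choosing directions continuously.** Let $E'=\{\omega:V(\varphi(\omega))\ge s+1\}$, a compact invariant set. Take independent standard Gaussian matrices $\xi_1,\dots,\xi_{d+1}\in\mathbb R^{n\times k}$ and put
$$g(\omega)=M_{\varphi(\omega)}\sum_{l=1}^{d+1}\sum_{\gamma\in\Gamma}\omega_{l\gamma}\,\gamma\xi_l.$$
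This map is Lipschitz and equivariant. We claim that almost surely it has no zero on $E'$.

For fixed $\omega$, the double sum is an isotropic Gaussian whose coordinates have variance $|\omega|^2\ge1/(d+1)$. By Step 2,
$$\Pr[\,|g(\omega)|\le\epsilon\,]=O(\epsilon^{d+1})\quad\text{as }\epsilon\to0,$$
uniformly on $E'$. On the event $\max_l|\xi_l|\le K$, the Lipschitz constant of $g$ is at most some deterministic $C_K$. The set $E'$ has an $\epsilon$-net of size $O(\epsilon^{-d})$, and on this event a zero in $E'$ forces $|g|\le C_K\epsilon$ at a net point. The probability of that is $O(\epsilon)$. Letting $\epsilon\to0$ and then $K\to\infty$ proves the claim.

Fix such a $g$, and put $v=g/|g|$ on $E'$. By compactness, $v$ is Lipschitz. Define
$$\delta(\omega)=\tfrac12\min\{1,(V(\varphi(\omega))-s-1)_+\},\qquad \varphi^+(\omega)=\varphi(\omega)+\delta(\omega)D_{\varphi(\omega)}v(\omega),$$
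with $\varphi^+=\varphi$ outside $E'$. Since $\delta$ is Lipschitz and vanishes outside $E'$, the map $\varphi^+:E\to\mathcal X$ is Lipschitz and equivariant.

**Step 4: iteration.** Apply Step 3 a total of $J$ times, and call the result $\psi$. By (8), $F$ drops by at most 1 in total at each $\omega$.

While $V\ge s+2$, each application lowers $V$ by at least $\kappa/(8\Lambda)-1/J\ge\kappa/(16\Lambda)$. Since $0\le V<n$, at some time $V<s+2$. After that time $V$ rises by at most 1 in total. ∎

### 3.4 Completing the proof

Let $\varphi_0$ be the result of applying Lemma 8 to the constant map $o$. For $0\le t<T$, let $\varphi_{t+1}$ be the result of applying it to $\Psi\circ\varphi_t$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$, with orthonormal eigenvectors $f_1,\dots,f_n$. Consider the following $3T$ continuous equivariant maps $E\to\mathcal W$:
$$\mathbf 1^{\mathsf T}(\varphi_t-o)\ \text{ and }\ \mathbf 1^{\mathsf T}(\sigma\circ\varphi_t-o)\quad(0\le t<T),\qquad f_j^{\mathsf T}(\varphi_T-o)\quad(1\le j\le T).$$
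Since $d=3T(k-1)$, they have a common zero $\omega$. Write $x^t=\varphi_t(\omega)$.

For $t<T$, the point $x^t$ is level and has variance at most $s+3$. Lemmas 7 and 8 give
$$F(x^T)\ge T(r^2-1)-1\ge\tfrac12Tr^2\ge48\,T^2\ln n\ge\frac{48n^2}{\sqrt T}.$$
Here we used $s\ge6T$ and $T^{5/2}\ln n\ge n^2$.

On the other hand, every column of $x^T-o$ is orthogonal to $f_1,\dots,f_T$, and $|x^T-o|^2\le n$. Since $\sum_j\lambda_j^2\le n^2$, we have $\lambda_{T+1}\le n/\sqrt T$. As $\eta\sqrt T=O(T)=o(n)$,
$$F(x^T)\le\Bigl(\frac n{\sqrt T}+\eta\Bigr)n\le\frac{2n^2}{\sqrt T}.$$
This contradiction refutes (H) and proves Theorem 2. ∎

## 4. Proof of Theorem 4

The graph has five classes of vertices, placed at the corners of a regular pentagon, and a few isolated vertices. The side of a bisection that holds more isolated vertices is ready to deviate. The pentagon ensures that it can always recruit some vertices from the other side.

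### 4.1 The pentagon

For $j\in\mathbb Z/5$ let $p_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$. For $x\in\mathbb R^5$ put
$$P(x)=\sum_jx_jp_j,\qquad f_j(x)=-\langle p_j,P(x)\rangle.$$
Note that $P(\mathbf 1)=0$ and $|f_j(x)|\le\|x\|_1$.

**Lemma 9.** There is $\mu\in(0,1)$ with the following property. For every $x\in[0,1]^5$ with $|\sum_jx_j-\frac52|\le\mu$, there is $t\in[0,1-\mu]^5$ with $\sum_jt_j=\frac52$ such that each $j$ satisfies
$$t_j=0,\qquad\text{or}\qquad t_j\le1-x_j-\mu,\qquad\text{or}\qquad f_j(t)\ge f_j(x)+\mu.$$

*Proof.* A vector $t$ that works for $x$ with some positive margin works for all nearby points with half that margin. By compactness, it therefore suffices to treat each $x$ with $\sum_jx_j=5/2$, allowing the margin to depend on $x$.

We take
$$t=\frac{5}{5+2\delta}\,(\mathbf 1-x+\delta y),$$
where $\sum_jy_j=1$ and $\delta>0$ is small. It is enough to choose $y$ so that $\mathbf 1-x+\delta y\in[0,1]^5$, and so that $f_j(t)>f_j(x)$ whenever $y_j>0$. Every other $j$ then has $t_j=0$ or $t_j<1-x_j$, and all $t_j$ are below 1.

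*Case $P(x)\ne0$.* Since $\sum_jx_jf_j(x)=-|P(x)|^2<0$, some $i$ has $x_i>0$ and $f_i(x)<0$. Take $y=e_i$. As $\delta\to0$, we have $f_i(t)\to-f_i(x)>f_i(x)$.

*Case $P(x)=0$.* Now $x-\frac12\mathbf 1$ contains only the Fourier modes $\pm2$. So for all $i$,
$$x_{i-1}+x_{i+1}-1=2\cos(4\pi/5)\,(x_i-\tfrac12).$$
Choose $i$ with $x_i$ minimal. Either all coordinates equal $1/2$, or $x_i<1/2$ and $x_{i-1}+x_{i+1}>1$. In both cases $x_i<1$ and $x_{i\pm1}>0$.

Take $y=e_{i-1}+e_{i+1}-e_i$. Then $P(y)=(2\cos(2\pi/5)-1)p_i$, so $P(t)$ is a negative multiple of $p_i$. Since $\langle p_{i\pm1},p_i\rangle>0$, we get $f_{i\pm1}(t)>0=f_{i\pm1}(x)$. ∎

### 4.2 The graph

Fix a rational $\varepsilon\in(0,\mu/2]$ and put $\theta=\varepsilon/20$. Let $m$ be large and even, with $\varepsilon m$ an integer. Take five classes $V_j$ of size $m$ and $2\varepsilon m$ isolated vertices, so that $n/2=(5/2+\varepsilon)m$. Join distinct vertices of $V_i$ and $V_j$ (allowing $i=j$) independently with probability
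$$\pi_{ij}=\tfrac12-\theta\langle p_i,p_j\rangle.$$

By Hoeffding's inequality and a union bound, we can fix an outcome in which
$$\sum_{v\in A}u_v(B)=\pi_{ij}|A||B|+O(m^{3/2})\qquad\text{for all }A\subseteq V_i,\ B\subseteq V_j.$$
Consequently, for each $B\subseteq V_j$, all but $O(m^{3/4})$ vertices $v\in V_i$ satisfy
$$\bigl|u_v(B)-\pi_{ij}|B|\bigr|\le m^{3/4}. \tag{9}$$
All error terms below are uniform over bisections.

### 4.3 Every bisection is blocked

Let $(X_1,X_2)$ be a bisection, labelled so that $X_1$ contains at most $\varepsilon m$ of the added isolated vertices. Put $x_j=|X_1\cap V_j|/m$. Then
$$\tfrac52\le\sum_jx_j\le\tfrac52+\varepsilon.$$
Call a vertex of $\bigcup_iV_i$ *typical* if it satisfies (9) for all ten sets $B=X_a\cap V_j$. All but $O(m^{3/4})$ of these vertices are typical.

Take $t$ from Lemma 9 and put $t'=(1+2\varepsilon/5)t$. Then $\sum_jt'_j=5/2+\varepsilon$ and $\|t'-t\|_1=\varepsilon$. Define a pool in each class:

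- If $f_j(t)\ge f_j(x)+\mu$, the pool consists of all typical vertices of $V_j$.
- Otherwise it consists of the typical vertices of $V_j\cap X_2$.

By Lemma 9, whenever $t'_j>0$ the pool has more than $t'_jm+1$ vertices. Choose $t'_jm$ vertices uniformly at random from pool $j$, rounding these numbers so that the union $S$ has exactly $n/2$ vertices.

A typical vertex of $V_i$ is adjacent to a $\pi_{ij}$ fraction of pool $j$, up to $O(m^{3/4})$ vertices. By Hoeffding's inequality for sampling without replacement, we can therefore fix $S$ so that every typical $v\in V_i$ has
$$u_v(S)/m=\tfrac54+\tfrac\varepsilon2+\theta f_i(t')+o(1).$$

Now let $v\in S\cap V_i$.

- If $v\in X_2$, then $u_v(X)/m\le\frac54+3\theta+o(1)$. Since $|f_i(t')|\le3$, the vertex gains at least $(\varepsilon/2-6\theta-o(1))m=(\varepsilon/5-o(1))m$.
- If $v\in X_1$, then $u_v(X)/m\le\frac54+\frac\varepsilon2+\theta f_i(x)+o(1)$. By the choice of pools, $f_i(t')\ge f_i(x)+\mu-\varepsilon$. So the vertex gains at least $(\theta\mu/2-o(1))m$.

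Thus every member of $S$ gains at least $2\gamma n$, for an absolute constant $\gamma>0$. Since $u_v(X)<n$, we get $u_v(S)>(1+\gamma)u_v(X)+\gamma n$ for all $v\in S$. This proves Theorem 4. ∎

## 5. Open problems

1. What is the exponent of $\mathrm{env}_2(n)$? It lies between $1/4$ and $2/5$.
2. Does Theorem 2 hold when $k$ is not a prime power?
3. Is envy $O(\Delta^{1/2-\epsilon})$ always achievable for some $\epsilon>0$? Theorem 2 gives this only when $\Delta\ge n^{4/5+\Omega(1)}$.
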